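\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{\bf Failure of Cowling's anti-dynamo theorem and its sharp threshold for the Maxwell equations with Ohm's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
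\maketitle

\begin{abstract}
Cowling's theorem states that no fluid motion can maintain an axisymmetric magnetic field. It is a theorem about the induction equation, which omits the displacement and convection currents. We show that it is false for the full Maxwell equations with Ohm's law, in flat spacetime and for arbitrarily slow flows. For a uniformly conducting ball in vacuum, every conductivity $\sigma>0$ and every $\lambda\geq0$, we construct smooth steady incompressible axisymmetric flows of arbitrarily small speed that sustain an axisymmetric field of finite energy with growth rate exactly $\lambda$. For $\lambda=0$ the field is steady and has a nonzero dipole moment. We also find where the theorem ceases to hold as $\sigma\to\infty$. Among flows supported in a fixed ring, the smallest axisymmetric dynamos have $C^n$ norm of order exactly $\sigma^{-1/3}$, for each $n\geq1$. This corresponds to a magnetic Reynolds number of order $(c/U)^2$. The proofs use weighted energy estimates and spectral perturbation.
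\end{abstract}

\tableofcontents

\section{Introduction and main results}
\subsection{The problem}

Dynamo theory asks which motions of a conducting fluid can keep a magnetic field alive against Ohmic loss. In the kinematic problem the velocity $u$ is prescribed and the electromagnetic field is the unknown. We consider the classical configuration, a ball $D=\{|x|<1\}$ of uniform isotropic conductivity surrounded by vacuum. The fields obey the Maxwell equations
\begin{equation}\label{max}
\left\{\begin{aligned}
&\partial_tE-\curl B+J=0, &&\dv E=\rho,\\
&\partial_tB+\curl E=0, &&\dv B=0
\end{aligned}\right.
\end{equation}
in $\R^3$, and the current is given by Ohm's law for a moving conductor,
\begin{equation}\label{ohm}
J=\rho u+\sigma\one_D\,\Gamma\big(E+u\times B-(u\cdot E)u\big),\qquad \Gamma=(1-|u|^2)^{-1/2}.
\end{equation}
Relation \eqref{ohm} says that the current equals $\sigma$ times the electric field in the local rest frame of the fluid.

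Lengths are measured in units of the radius $L_0$ of the ball, and velocities in units of the speed of light $c$. The only parameter is $\sigma=\mu_0\sigma_0cL_0$, where $\sigma_0$ is the physical conductivity. We put
\[
U=\|u\|_{L^\infty},\qquad G=\|\nabla u\|_{L^\infty},
\]
so that $\sigma U$ is the magnetic Reynolds number.

When $U\ll1$ it is customary to drop $\partial_tE$, the convection current $\rho u$ and the terms quadratic in $u$. This gives the induction equation
\begin{equation}\label{ind}
\partial_tB=\curl(u\times B)+\sigma^{-1}\Delta B\quad\text{in }D,
\end{equation}
with a potential field outside. Cowling \cite{Cow} discovered that \eqref{ind} cannot maintain a steady axisymmetric field. His result was made rigorous and extended by Backus and Chandrasekhar \cite{BC} and by Lortz \cite{Lor}. Time-dependent fields were treated by Backus \cite{Bac} and Braginskii \cite{Bra}, and compressible flows by Hide and Palmer \cite{HP} and Ivers and James \cite{IJ}. Finally, Kaiser and Tilgner \cite{KT} proved pointwise exponential decay of axisymmetric solutions with no restriction on the size of the flow. The conclusion can be avoided by changing the material, for instance through an anisotropic conductivity \cite{PA} or additional terms in Ohm's law \cite{Mod}.

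Much less is known when the material is unchanged but the approximation \eqref{ind} is not made. See Zannias \cite{Zan} for a discussion of the status of Cowling's theorem in relativity. Khanna and Camenzind \cite{KC} proposed an axisymmetric dynamo near a rotating black hole. It was supported by N\'u\~nez \cite{Nun}, but was not found in the computations of Brandenburg \cite{Bran}.

The work closest to ours is that of Tomimatsu \cite{Tom}. He pointed out that, even without gravity, the azimuthal convection current can regenerate the poloidal field. He used reduced equations without displacement current, and a pure rotation with a jump across an infinite cylinder. In a short-wave approximation he found growth when the Lorentz factor exceeds about $5.55$, that is, at speeds above $0.98\,c$. He left poloidal flows for future study, remarking that they might act against the dynamo. Recently Gelekva \cite{Gel} computed the effect of convected charge on imposed fields in steady helical flows. We know of no earlier proof that \eqref{max}--\eqref{ohm} has an axisymmetric dynamo of finite energy, and of no example, even a formal one, at nonrelativistic speed.

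The purpose of this paper is to decide whether Cowling's theorem holds for \eqref{max}--\eqref{ohm} when the flow is slow. We prove that it does not, and we determine the size of flow at which it first fails. Let us describe the difficulties and the methods.

Firstly, the convection current contains a derivative of $E$. We keep the comoving field $E+u\times B$ together and derive a damped transport equation for the rest-frame charge, whose source has no derivative of the fields. To leading order this charge is $-B\cdot\curl u$, as in \cite{Tom}. The problem then becomes a fixed point equation for a current supported where the fluid moves.

Secondly, this current is quadratic in $u$, so it must be amplified somehow. One way is to let $u$ oscillate rapidly across its own stream surfaces. Then $u\otimes\curl u$ has a nonzero weak limit although $u\to0$, and the transport operator does not see the oscillation. The limit is a spherical $\alpha^2$-dynamo of the type studied by Krause and Steenbeck \cite{KS}. The use of two scales goes back to Childress \cite{Chi} and Roberts \cite{Rob}, whose mean effect comes from $u\times B$ rather than from $\rho u$.

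Thirdly, for a fixed profile and large $\sigma$ the amplification comes from differential rotation, and we need estimates that are uniform in the magnetic Reynolds number. We adapt the multipliers of Braginskii \cite{Bra} to the displacement current and the radiating exterior. For the toroidal field we write Faraday's law as a conservation law along the flow, with the comoving electric field as its flux, and test it against a weighted multiple of the field. Yao and Zhu \cite{YZ} use this device for the one-dimensional Navier--Stokes--Maxwell equations.

Finally, a fast meridional circulation averages the fields along streamlines and destroys the coupling between them. We choose a circulation with constant period in a shell, and look for fields that travel with it. A large-drift limit, in the spirit of \cite{BHN,CKRZ}, yields equations for dynamo waves of Parker's type \cite{Par}. Our choice of swirl makes them exactly solvable.

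\medskip
\noindent\textbf{Notations.} We use cylindrical coordinates $(r,\phi,z)$ and the vector field $\partial_\phi=re_\phi=r^2\nabla\phi$. We write $\omega=\curl u$, $D^*=D\setminus\{r=0\}$ and $D_d=\{|x|<d\}$. The norm of $L^2(\R^3)$ and operator norms are denoted by $\|\cdot\|$. All sets, functions, vector fields and function spaces are axisymmetric. Currents defined on a subset of $\R^3$ are extended by zero.

\subsection{Axisymmetric modes and main results}

A \emph{flow} is a real, time-independent, axisymmetric field $u\in C_c^\infty(D^*)$ with $\dv u=0$ and $U\leq1/2$. A \emph{mode with exponent} $\lambda\in\mathbb C$ is an axisymmetric pair $(E,B)\in L^2(\R^3)$ with $B\neq0$ such that $e^{\lambda t}(E,B)$ solves \eqref{max}--\eqref{ohm} in distributions, with $\rho\in L^2_{\rm loc}(D)$ and $\rho=0$ for $|x|>1$. Surface charges on $\partial D$ are allowed. Cowling's theorem would assert that there is no mode with $\re\lambda\geq0$.

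\begin{theorem}[Arbitrarily slow dynamos]\label{thm1}
Let $\sigma>0$ and $\lambda\geq0$. There are a compact set $K\subset D^*$ and a constant $C$, depending only on $\sigma$ and $\lambda$, with the following property. For every $\delta>0$ there is a flow supported in $K$, with
\[
U\leq\delta,\qquad UG\leq C,
\]
which has a real mode with exponent $\lambda$. For $\lambda=0$ this steady mode has a nonzero magnetic dipole moment.
\end{theorem}

\begin{remark}
For \eqref{ind}, a dynamo in the ball requires $\sigma U\geq\pi$, whatever its symmetry \cite{Chi}. Theorem \ref{thm1} shows that no bound of this kind holds for the full equations.
\end{remark}

The flows in Theorem \ref{thm1} are slow but have large gradients. Our second result produces dynamos that are small together with all their derivatives, and shows that their size is optimal.

\begin{theorem}[Sharp threshold]\label{thm2}
Let $K\subset D^*$ be an axisymmetric compact set with nonempty interior.
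\begin{itemize}
\item[\rm(i)] There is $c_K>0$ such that, for $\sigma\geq1$, a flow supported in $K$ with
\begin{equation}\label{small}
UG\,(1+\sigma U)\leq c_K
\end{equation}
has no mode with $\re\lambda\geq0$.
\item[\rm(ii)] There is a smooth axisymmetric divergence-free field $v$, supported in $K$ and independent of $\sigma$, such that for all large $\sigma$ the flow $u=\sigma^{-1/3}v$ has a mode with
\[
\re\lambda=\sigma^{-1}(1+o(1)),\qquad \im\lambda=-\sigma^{-1/3}+O(\sigma^{-1}).
\]
\end{itemize}
Consequently, for each $n\geq1$ and all large $\sigma$, the infimum of $\|u\|_{C^n}$ over the flows supported in $K$ that have a mode with $\re\lambda\geq0$ lies between two positive constant multiples of $\sigma^{-1/3}$.
\end{theorem}

\begin{remark}
For a fixed profile the threshold is $\sigma U\sim U^{-2}$. In physical units, the magnetic Reynolds number is of order $(c/U)^2$. The flows in (ii) satisfy $U\to0$ and $G/\sigma\to0$, which are the usual grounds for adopting \eqref{ind}. Nevertheless the field grows on the same time scale on which \eqref{ind} makes it decay.
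\end{remark}

\begin{remark}
For $\sigma\geq1$, part (i) also shows that $UG$ cannot tend to zero with $\delta$ in Theorem \ref{thm1}. So the gradients there are of the smallest possible order.
\end{remark}

\begin{remark}
Like Cowling's theorem, our results are kinematic. Part (i) concerns modes, and its constant depends on $K$. We do not treat flows that reach the axis or the boundary.
\end{remark}

Section \ref{sec2} reformulates the problem and collects two inequalities. Theorem \ref{thm1} is proved in Section \ref{sec3} and Theorem \ref{thm2} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

From now on $\re\lambda\geq0$. Every flow satisfies
\[
U\leq G,\qquad 1\leq\Gamma\leq2,\qquad \Gamma-1\leq CU^2,\qquad |\nabla\Gamma|\leq CUG.
\]
For a current $F\in L^2(D)$ we consider $L^2(\R^3)$ solutions of
\begin{equation}\label{forced}
\curl B=\lambda E+\sigma\one_D\Gamma(E+u\times B)+F,\qquad \lambda B+\curl E=0,\qquad \dv B=0.
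\end{equation}
Any such solution has $B\in H^1(\R^3)$.

The operator $u\cdot\nabla$ is skew-adjoint in $L^2$. Hence
\[
R=\sigma\,(\lambda+u\cdot\nabla+\sigma/\Gamma)^{-1}
\]
exists, and $\|R\|\leq2$. It is given by integration along trajectories, so it preserves axisymmetry. It also maps $L^2(K)$ to itself whenever $K\supset\operatorname{supp}u$.

\begin{lemma}\label{charge}
Let $(E,B)\in L^2(\R^3)$, with $B\neq0$ and $\dv E=0$ for $|x|>1$. Then $(E,B)$ is a mode with exponent $\lambda$ if and only if it solves \eqref{forced} with $F=pu$, where
\begin{equation}\label{p}
p=-R\big(\Gamma\,\omega\cdot B+\nabla\Gamma\cdot(E+u\times B)\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that \eqref{forced} holds with $F=pu$ for some $p\in L^2_{\rm loc}(D)$. Take the divergence of the first equation in $D$, and use
\[
\dv(u\times B)=\omega\cdot B-u\cdot\curl B,\qquad u\cdot\curl B=(\lambda+\sigma\Gamma)\,u\cdot E+|u|^2p.
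\]
Since $\Gamma(1-|u|^2)=1/\Gamma$, we obtain, with $\rho=\dv E$,
\begin{equation}\label{ident}
(\lambda+\sigma\Gamma)(p-\rho+\sigma\Gamma u\cdot E)
=\Big(\lambda+u\cdot\nabla+\frac{\sigma}{\Gamma}\Big)p+\sigma\Gamma\,\omega\cdot B+\sigma\nabla\Gamma\cdot(E+u\times B).
\end{equation}
If \eqref{p} holds, the right side vanishes. Then $\rho=p+\sigma\Gamma u\cdot E$ in $D$, which gives \eqref{ohm}.

Conversely, a mode solves \eqref{forced} with $F=pu$ and $p=\rho-\sigma\Gamma u\cdot E$. Now the left side of \eqref{ident} vanishes. Hence $p=0$ off the support of $u$, so $p\in L^2$, and \eqref{p} follows.
\end{proof}

Next we solve \eqref{forced} for a conductor at rest.

\begin{lemma}\label{rest}
Let $u=0$, and let $\re\lambda>0$ or $\lambda=0$. There is a bounded operator $\cG_\lambda:L^2(D)\to L^2(\R^3)\times H^1(\R^3)$ such that $(E,B)=\cG_\lambda F$ solves \eqref{forced} and $\dv E=0$ for $|x|>1$. It is real for real $\lambda$, and holomorphic in $\re\lambda>0$.
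\end{lemma}

\begin{proof}
For $\re\lambda>0$ use the resolvent of the maximal dissipative operator $(E,B)\mapsto(\curl B-\sigma\one_DE,-\curl E)$.

For $\lambda=0$ let $\Phi\in H^1(D)$ be the mean zero solution of $\int_D(\sigma\nabla\Phi-F)\cdot\nabla g\,dx=0$ for all $g\in H^1(D)$. Extend it by the decaying harmonic function and put $E=-\nabla\Phi$. Then $J=F+\sigma\one_DE$ is divergence-free in $\R^3$, and we take $B=\curl(-\Delta)^{-1}J$.
\end{proof}

We now pass to scalar unknowns. Put
\[
dm=r^{-2}dx,\qquad L=-\partial_r^2+r^{-1}\partial_r-\partial_z^2,\qquad
|f|_S^2=\int_S|f|^2dm,\qquad [f]=|\nabla f|_D.
\]
Let $\cH$ be the space of functions $f$ with $f\nabla\phi\in\dot H^1(\R^3)$. Its norm is $|\nabla f|_{\R^3}$, the operator associated with this Dirichlet integral is $L$, and $C_c^\infty(\{r>0\})$ is dense in it. By the Cauchy--Schwarz inequality,
\begin{equation}\label{hardy}
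|f(r,z)|^2\leq\frac{r^2}{2}\int_0^r|\partial_rf(r',z)|^2\,\frac{dr'}{r'} .
\end{equation}
In particular $|f|_D\leq[f]$ and $|f|_{\{r<1\}}\leq|\nabla f|_{\{r<1\}}$.

For a solution of \eqref{forced} write
\[
u=w+\Omega\,\partial_\phi,\qquad B=\nabla A\times\nabla\phi+b\nabla\phi,\qquad \cE=\partial_\phi\times E,
\]
where $w\cdot e_\phi=0$ and $A,b\in\cH$. Then $\dv w=0$, and Faraday's law gives $E\cdot\partial_\phi=-\lambda A$. Moreover
\[
\curl B=\nabla b\times\nabla\phi+(LA)\nabla\phi,\qquad
u\times B=\Omega\nabla A+b\,w\times\nabla\phi-(w\cdot\nabla A)\nabla\phi .
\]
Test functions $g$ below belong to $\cH$, and also to $L^2(dm)$ if $\lambda\neq0$. The toroidal part of the first equation in \eqref{forced} is
\begin{equation}\label{eqA}
\int_{\R^3}(\nabla A\cdot\nabla\bar g+\lambda^2A\bar g)\,dm+\sigma\int_D\Gamma(\lambda A+w\cdot\nabla A)\bar g\,dm=\int_D(F\cdot\partial_\phi)\bar g\,dm .
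\end{equation}
Its poloidal part and the toroidal part of Faraday's law are
\begin{gather}
\nabla b=(\lambda+\sigma\one_D\Gamma)\cE+\sigma\Gamma bw+H,\qquad H:=\partial_\phi\times(F+\sigma\Gamma\Omega\nabla A),\label{amp}\\
\int_{\R^3}(\lambda b\bar g+\cE\cdot\nabla\bar g)\,dm=0.\label{far}
\end{gather}
Set
\[
k=\frac{\sigma}{\lambda+\sigma\Gamma},\qquad \Lambda(f,g)=\int_{|x|>1}(\nabla f\cdot\nabla\bar g+\lambda^2f\bar g)\,dm,
\]
so that $|k|\leq1$. Eliminating $\cE$ gives, for $\lambda\neq0$,
\begin{equation}\label{eqb}
\int_D\Big(k(\nabla b-H+\lambda bw)\cdot\nabla\bar g+\sigma b\,(\lambda\bar g-w\cdot\nabla\bar g)\Big)dm+\frac{\sigma}{\lambda}\Lambda(b,g)=0.
\end{equation}
If $\lambda=0$, then $b=0$ outside $D$ by \eqref{amp}. In that case \eqref{eqb} holds without its last term for all $g$ vanishing outside $D$.

To handle the exterior we separate variables. Let $\vartheta$ be the polar angle, and let $Z_l$, $l\geq1$, be the normalized multiples of $\sin^2\vartheta\,P_l'(\cos\vartheta)$. They form an orthonormal basis of $L^2(\partial D,r^{-2}dS)$. On the coefficient of $Z_l$ the operator $L$ acts as $-\partial_{|x|}^2+l(l+1)|x|^{-2}$. If $f$ has trace $\sum f_lZ_l$ on $\partial D$, put
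\[
\langle f\rangle^2=\sum l|f_l|^2,\qquad f^\circ=\sum f_l|x|^{l+1}Z_l\quad\text{in }D.
\]
The function $f^\circ$ minimizes $[\,\cdot\,]$ among those with this trace, and $[f^\circ]^2=\sum(l+1)|f_l|^2$. Thus
\begin{equation}\label{trace}
\langle f\rangle\leq[f],\qquad [f^\circ]\leq\sqrt2\,\langle f\rangle .
\end{equation}

\begin{lemma}\label{dtn}
Let $|\lambda|\leq1$, and let $f,g$ be test functions with $(L+\lambda^2)f=0$ for $|x|>1$. Then
\[
\Big|\Lambda(f,g)-\sum lf_l\bar g_l\Big|\leq|\lambda|^2\langle f\rangle\langle g\rangle .
\]
\end{lemma}

\begin{proof}
If $\lambda=0$, the radial solutions are $|x|^{-l}$ and the left side vanishes. If $\lambda\neq0$ is imaginary, no nonzero radial solution is square integrable, so $f=0$ outside $D$.

If $\re\lambda>0$, the radial solutions are $|x|^{1/2}K_{l+1/2}(\lambda|x|)$, with $K_\nu$ the modified Bessel function. Hence $\Lambda(f,g)=\sum\Lambda_lf_l\bar g_l$, where $\Lambda_l=-\frac12-\lambda K'_{l+1/2}(\lambda)/K_{l+1/2}(\lambda)$. The recurrence relations for $K_\nu$ give
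\[
\Lambda_0=\lambda,\qquad (\Lambda_l-l)(\Lambda_{l-1}+l)=\lambda^2 .
\]
By induction, $|\Lambda_l-l|\leq|\lambda|^2$ and $\re\Lambda_l\geq0$ for all $l\geq1$.
\end{proof}

The last lemma provides a bounded weight which equals $r^2$ where the fluid moves.

\begin{lemma}\label{weight}
Let $0<r_*<1$ and $\mu=\min\{\max\{r^2,r_*^2\},1\}$. For $f\in\cH$, and for $S=D$ or $S=\R^3$,
\[
\re\int_S\nabla f\cdot\nabla(\mu\bar f)\,dm\geq\frac{r_*^2}{2}|\nabla f|_S^2 .
\]
\end{lemma}

\begin{proof}
The left side equals
\[
\int_S\mu|\nabla f|^2dm+2\pi\iint_{S\cap\{r_*<r<1\}}\partial_r|f|^2\,dr\,dz .
\]
The first term is at least $r_*^2|\nabla f|^2_S$. The second is at least $-2\pi\int|f(r_*,z)|^2dz$, where the integral is over those $z$ for which the horizontal disc of radius $r_*$ lies in $S$. By \eqref{hardy} this is at least $-\frac12r_*^2|\nabla f|_S^2$.
\end{proof}

\section{Proof of Theorem \ref{thm1} (Arbitrarily slow dynamos)}\label{sec3}

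Fix $\sigma>0$ and $\lambda\geq0$. In this section constants may depend on both, and all spaces are real. For $0<d\leq1$ let $X_d=L^2(D_d)$ and $Y_d=H^{1/2}(D_d)$ be the spaces of axisymmetric vector fields. Define
\[
\cB F=B|_{D_d},\qquad\text{where }(E,B)=\cG_\lambda F,\quad F\in X_d.
\]
Both $\cB:X_d\to Y_d$ and the embedding $Y_d\subset X_d$ are compact. Therefore, for matrix fields acting by multiplication,
\begin{equation}\label{weakstar}
\alpha_n\overset{*}{\rightharpoonup}\alpha\ \text{ in }L^\infty(D_d)\quad\Longrightarrow\quad\|\cB\alpha_n-\cB\alpha\|_{Y_d\to Y_d}\to0 .
\end{equation}

We shall use the following standard fact \cite[Chapter IV, \S3]{Kato}. An isolated, algebraically simple, real eigenvalue of a bounded real operator persists under real perturbations of small norm. It remains real and simple, and both it and its eigenvector depend continuously on the operator.

We begin with the limiting problem, whose coefficient is $\alpha_*=I+e_\phi\otimes e_\phi$.

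\begin{lemma}\label{mean}
If $d$ is small enough, the operator $\cB\alpha_*$ on $Y_d$ has an algebraically simple eigenvalue $1/\tau_*>0$. Its eigenvector satisfies $\int_{D_d}B_z\,dx\neq0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We first prove the assertion on $Y_1$ with $\cB$ replaced by the Biot--Savart operator $\cB_*F=\curl(-\Delta)^{-1}F|_D$. This operator is symmetric on $X_1$. So $\cB_*\alpha_*$ is symmetric for the scalar product $\int_D\alpha_*F\cdot F'dx$, and its eigenvalues are semisimple.

An eigenvector with eigenvalue $1/\tau>0$ is the restriction of a divergence-free $B\in H^1(\R^3)$ with $\curl(\curl B-\tau\one_D\alpha_*B)=0$. In scalar form this reads
\[
LA=2\tau\one_Db,\qquad \int_{\R^3}(\nabla b-\tau\one_D\nabla A)\cdot\nabla g\,dm=0\quad\text{for all }g\in\cH .
\]
In $D$ we have $Lb=\tau LA=\kappa^2b$, with $\kappa=\sqrt2\,\tau$. So the coefficients of $Z_l$ in $D$ are
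\[
b_l=c_1|x|\,j_l(\kappa|x|),\qquad \tau A_l=b_l+c_2|x|^{l+1},
\]
where $j_l$ is the spherical Bessel function. Outside $D$ both are multiples of $|x|^{-l}$. The functions $A_l$, $A_l'$, $b_l$ and $b_l'-\tau\one_DA_l'$ are continuous at $|x|=1$, which gives
\[
c_1\kappa j_{l-1}(\kappa)+(2l+1)c_2=0,\qquad (l+1)c_2=l\,c_1j_l(\kappa).
\]
There is a nonzero solution, unique up to a factor, exactly when
\begin{equation}\label{bessel}
(l+1)\kappa j_{l-1}(\kappa)+l(2l+1)j_l(\kappa)=0 .
\end{equation}

Let $\kappa_1\in(\pi,2\pi)$ be the first positive zero of $j_1$. For $l=1$ the left side of \eqref{bessel} is $2\sin\kappa+3j_1(\kappa)$, which is positive at $\pi$ and negative at $\kappa_1$. Choose a root $\kappa\in(\pi,\kappa_1)$. The first zero of $j_l$ increases with $l$, so $j_l(\kappa)>0$ for all $l\geq1$. Hence \eqref{bessel} fails for $l\geq2$, and the eigenvalue is simple. Also $b$ has one sign in $D^*$.

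For $F$ supported in a ball $D'$ centered at $0$ we have
\begin{equation}\label{moment}
\int_{D'}e_z\cdot\curl(-\Delta)^{-1}F\,dx=\frac13\int F\cdot\partial_\phi\,dx,
\end{equation}
because $\nabla(-\Delta)^{-1}\one_{D'}=-x/3$ in $D'$. Thus $\int_DB_z\,dx=\frac23\tau\int_Db\,dx\neq0$.

\emph{Step 2.} For $F\in X_1$ let $(E,B)=\cG_\lambda\big(d^{-1}F(\cdot/d)\big)$, and put
\[
\hat B(x)=B(d\,x),\qquad \hat J(x)=d\,\big((\lambda+\sigma\one_D)E\big)(d\,x),\qquad \hat{\cB}_dF=\hat B|_D .
\]
Then $\cB\alpha_*$ on $Y_d$ is similar to $d\,\hat{\cB}_d\alpha_*$ on $Y_1$. It therefore suffices to show that $\hat{\cB}_d\to\cB_*$ in norm, from $X_1$ to $Y_1$, as $d\to0$.

By Lemma \ref{rest}, $\|\hat J\|\leq C\|F\|$ uniformly in $d$. Moreover
\[
\curl\hat B=\hat J+F,\quad \dv\hat B=0\quad\text{in }\R^3,\qquad \curl\hat J=-d^2\lambda(\lambda+\sigma)\hat B\quad\text{in }D_{1/d}.
\]
Let $d_n\to0$ and $F_n\rightharpoonup F$. The fields $\hat B_n$ are bounded in $\dot H^1(\R^3)\subset L^6$, and every weak limit satisfies $-\Delta\hat B=\curl F$. Hence $\hat{\cB}_{d_n}F_n\to\cB_*F$ strongly in $Y_1$. Since $\cB_*$ is compact, this proves convergence in norm.
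\end{proof}

Fix such a $d$, and put $\gamma=\sigma/(\lambda+\sigma)$. For $\psi,\zeta\in C_c^\infty(D_d\cap D^*)$, $\tau\in[\tau_*/2,2\tau_*]$ and large $N$, define
\begin{equation}\label{uN}
u_N=N^{-1/2}\Big(\cos(N\psi)\,P-\frac{\tau\zeta}{\gamma}\sin(N\psi)\,\partial_\phi\Big),\qquad P=\nabla\psi\times\nabla\phi .
\end{equation}
This is a flow, and
\begin{equation}\label{sizes}
u_N\cdot\nabla\psi=0,\qquad U\leq CN^{-1/2},\qquad G\leq CN^{1/2}.
\end{equation}
Here and in the next lemma the constants depend on $\psi$ and $\zeta$, but not on $N$ or $\tau$. With $p$ given by \eqref{p} for $u=u_N$, the current caused by the motion is
\[
V_N(E,B)=\sigma(\Gamma-1)E+\sigma\Gamma\,u_N\times B+p\,u_N .
\]

\begin{lemma}\label{osc}
Define the matrix field $\alpha_N$ by $\alpha_NB=-\gamma\,(\omega_N\cdot B)\,u_N$. It is bounded uniformly in $N$, and
\begin{gather}
\|V_N(E,B)-\alpha_NB\|\leq CN^{-1/2}\big(\|E\|+\|B\|_{H^1}\big),\label{rem}\\
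\alpha_N\overset{*}{\rightharpoonup}\tau\,\alpha_{\psi,\zeta},\qquad \alpha_{\psi,\zeta}:=\frac{\zeta}{2}\big(|\nabla\psi|^2I-\nabla\psi\otimes\nabla\psi\big).\label{lim}
\end{gather}
The convergence $\cB\alpha_N\to\tau\cB\alpha_{\psi,\zeta}$ is uniform in $\tau$.
\end{lemma}

\begin{proof}
Since $\nabla\psi\times P=-|\nabla\psi|^2\nabla\phi$ and $\nabla\psi\times\partial_\phi=r^2P$, we have
\begin{align*}
\omega_N={}&N^{1/2}\Big(\sin(N\psi)|\nabla\psi|^2\nabla\phi-\frac{\tau\zeta}{\gamma}\cos(N\psi)\,r^2P\Big)\\
&+N^{-1/2}\Big(\cos(N\psi)\curl P-\frac{\tau}{\gamma}\sin(N\psi)\curl(\zeta\partial_\phi)\Big).
\end{align*}
Hence $\alpha_N$ equals
\[
\frac{\tau\zeta}{2}\big(r^2P\otimes P+|\nabla\psi|^2e_\phi\otimes e_\phi\big)=\tau\alpha_{\psi,\zeta},
\]
plus $O(N^{-1})$, plus multiples of $\cos(2N\psi)$ and $\sin(2N\psi)$. The coefficients of these oscillating terms are independent of $N$, polynomial in $\tau$, and vanish where $\nabla\psi=0$. The Riemann--Lebesgue lemma gives \eqref{lim}, and \eqref{weakstar} gives the uniform convergence.

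Next let $q=\omega_N\cdot B$. The derivative $u_N\cdot\nabla$ annihilates functions of $\psi$, so $|u_N\cdot\nabla\omega_N|\leq C$. Thus $\|u_N\cdot\nabla q\|\leq C\|B\|_{H^1}$. The identity
\[
Rq-\gamma q=\frac{1}{\lambda+\sigma}\,R\big(\sigma(1-\Gamma^{-1})q-u_N\cdot\nabla q\big)
\]
now gives $\|Rq-\gamma q\|\leq C\|B\|_{H^1}$. Since $\Gamma-1=O(N^{-1})$ and $\nabla\Gamma=O(1)$, we obtain
\[
\|p+\gamma q\|\leq C\big(\|E\|+\|B\|_{H^1}\big).
\]
Multiplying by $u_N$ proves \eqref{rem}, because the first two terms of $V_N$ have coefficients of size $O(N^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $\psi_n=2n^{-1}\zeta\,(\sin nr+\sin nz)$ we have
\[
\nabla\psi_n\otimes\nabla\psi_n\overset{*}{\rightharpoonup}2\zeta^2(e_r\otimes e_r+e_z\otimes e_z),\qquad\text{so}\qquad\alpha_{\psi_n,\zeta}\overset{*}{\rightharpoonup}\zeta^3\alpha_* .
\]
We may also let $\zeta\to1$ almost everywhere in $D_d$, with $0\leq\zeta\leq1$. By \eqref{weakstar}, choosing first $\zeta$ and then $\psi=\psi_n$ makes $\cB\alpha_{\psi,\zeta}$ as close to $\cB\alpha_*$ as we wish.

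By \eqref{rem}, the operator $S_N=V_N\cG_\lambda-\alpha_N\cB$ on $X_d$ has norm $O(N^{-1/2})$. On $Y_d$ define
\[
T_N(\tau)=\cB(I-S_N)^{-1}\alpha_N .
\]
This real operator is norm continuous in $\tau$. Indeed, on axisymmetric functions $R$ depends on $\tau$ only through the bounded coefficient $\sigma/\Gamma$. By Lemma \ref{osc}, $\tau^{-1}T_N(\tau)\to\cB\alpha_{\psi,\zeta}$ uniformly in $\tau$.

We can therefore fix $\psi$ and $\zeta$ so that, for all large $N$, the operator $\tau^{-1}T_N(\tau)$ has a real eigenvalue $\nu_N(\tau)$, continuous in $\tau$, with $|\tau_*\nu_N(\tau)-1|\leq1/4$. We can also require that its eigenvector satisfies $\int_{D_d}B_z\,dx\neq0$. The function $\tau\nu_N(\tau)-1$ changes sign on $[\tau_*/2,2\tau_*]$. So for some $\tau$ the eigenvector $B^0$ satisfies $T_N(\tau)B^0=B^0$.

Put $F=(I-S_N)^{-1}\alpha_NB^0$ and $(E,B)=\cG_\lambda F$. Then $\cB F=B^0\neq0$, and
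\[
F=S_NF+\alpha_N\cB F=V_N(E,B).
\]
By Lemma \ref{charge}, $(E,B)$ is a mode of $u_N$ with exponent $\lambda$. The bounds on $U$ and $UG$ follow from \eqref{sizes} for large $N$, and we take $K=\operatorname{supp}\zeta$.

If $\lambda=0$, then $E\cdot e_\phi=0$, so the toroidal part of $J$ is that of $F$. It is supported in $D_d$, and it alone produces $B_z$. By \eqref{moment} the dipole moment is $\frac12\int J\cdot\partial_\phi\,dx=\frac32\int_{D_d}B_z\,dx\neq0$.
\end{proof}

\begin{remark}
For any given $n$, these modes belong to $H^{n+1}_{\rm loc}(D)$ once $N$ is large. To see this, note that the meridional motion of $u_N$ at time $t$ is that of $P$ at time $tN^{-1/2}\cos(N\psi)$. Its derivatives up to order $n$ are thus bounded by $C_{n,N}(1+t)^n\exp(C_nN^{-1/2}t)$. The damping rate in $R$ is at least $\sigma/2$, so $R$ is bounded on $H^j$ for $j\leq n$ when $N$ is large. The claim follows by induction on $j$ from \eqref{forced}, \eqref{p}, the relation $\dv E=p+\sigma\Gamma u\cdot E$, and interior div--curl estimates.
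\end{remark}

\section{Proof of Theorem \ref{thm2} (Sharp threshold)}\label{sec4}

Both parts of the theorem rest on the following estimate for the forced problem.

\begin{proposition}[A priori estimates]\label{apriori}
There are positive constants $c_0,\lambda_0,C$, depending only on $K$, with the following property. Let $\sigma\geq1$ and $\re\lambda\geq0$. Let the flow $u$ and the current $F$ be supported in $K$, with $UG\leq c_0$. Then every $L^2$ solution of \eqref{forced} satisfies
\begin{equation}\label{ap1}
\|(E,B)\|_{L^2(K)}\leq C(1+\sigma U)\|F\| .
\end{equation}
If $|\lambda|\leq\lambda_0$, then also
\begin{equation}\label{ap2}
[A]\leq C\|F\|,\qquad [b]\leq C(1+\sigma U)\|F\| .
\end{equation}
\end{proposition}

We prove it through two lemmas, in which its hypotheses are assumed and constants depend only on $K$. Recall that $U^2\leq UG\leq c_0$. Fix $r_*$ with $K\subset\{r>r_*\}$, and let $\mu$ be the weight of Lemma \ref{weight}. Near $K$ we have $\mu\,dm=dx$. The large advection terms will drop out because
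\begin{equation}\label{skew}
\re\int(w\cdot\nabla f)\bar f\,dx=0 .
\end{equation}

\begin{lemma}\label{low}
If $\lambda_0\leq1/2$ and $c_0$ are small enough and $|\lambda|\leq\lambda_0$, then
\[
[A]\leq C\|F\|,\qquad [b]\leq C|H|_K .
\]
\end{lemma}

\begin{proof}
Let $\tilde A$ equal $A$ in $D$ and $\sum A_l|x|^{-l}Z_l$ outside, where $\sum A_lZ_l$ is the trace of $A$. By Lemma \ref{dtn} and \eqref{trace},
\[
\Big|\Lambda(A,\mu A)-\int_{|x|>1}\nabla\tilde A\cdot\nabla\big(\mu\overline{\tilde A}\big)\,dm\Big|\leq C|\lambda|^2[A]^2 .
\]
Take $g=\mu A/\Gamma$ in \eqref{eqA}. The term containing $\sigma$ has nonnegative real part by \eqref{skew}, and $[g-\mu A]\leq Cc_0[A]$. Lemma \ref{weight}, applied to $\tilde A$ in $\R^3$, gives
\[
\big(\tfrac12r_*^2-C\lambda_0^2-Cc_0\big)[A]^2\leq C\|F\|\,[A].
\]
This proves the first estimate.

For the second, suppose first that $\lambda\neq0$. We show that the trace of $b$ is small. Let $\zeta$ be a smooth radial cutoff which vanishes on a ball $D_d$ containing $K$ and equals $1$ for $|x|\geq1$. Put
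\[
Q_1=\frac{\sigma}{|\lambda|}\langle b\rangle^2,\qquad Q_2=\sigma|\lambda|\,|\zeta b|_D^2 .
\]
Taking $g=\zeta^2b$ in \eqref{eqb} and using Lemma \ref{dtn}, we get
\[
Q_2\leq C[b]^2+CQ_1 .
\]
Next take $g=\zeta b^\circ$ in $D$ and $g=b$ outside. Since $|\Lambda(b,b)|\geq\frac34\langle b\rangle^2$, we get from \eqref{trace}
\[
Q_1\leq C\big([b]+\sigma|\lambda|\,|\zeta b|_D\big)\langle b\rangle,\qquad\text{hence}\qquad Q_1\leq C\frac{|\lambda|}{\sigma}[b]^2+C|\lambda|^2Q_2 .
\]
For small $\lambda_0$ these inequalities imply
\begin{equation}\label{Q1}
Q_1\leq C\lambda_0[b]^2 .
\end{equation}

Finally take $g=b/\mu$ in \eqref{eqb}, which is allowed also for $\lambda=0$. The quantities $[g]$ and $[b]$ are comparable, and $\langle g\rangle\leq[b^\circ/\mu]\leq C\langle b\rangle$. So the exterior term, when present, is at most $CQ_1$ in modulus. By \eqref{skew},
\[
\re\int_Db\,(\lambda\bar g-w\cdot\nabla\bar g)\,dm\geq0 .
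\]
Also $|k-1|\leq C(\lambda_0+c_0)$. Lemma \ref{weight}, applied to $g$ in $D$, and \eqref{Q1} now give
\[
[b]^2\leq C(\lambda_0+c_0)[b]^2+C|H|_K[b].
\]
The second estimate follows.
\end{proof}

We now fix $\lambda_0$. The constant $c_0$ may still be decreased.

\begin{lemma}\label{high}
If $c_0$ is small enough and $|\lambda|\geq\lambda_0$, then
\[
|\nabla A|_K+|\lambda A|_K\leq C\|F\|,\qquad |b|_K+|\cE|_K\leq C|H|_K .
\]
\end{lemma}

\begin{proof}
Choose a smooth $\eta\geq1$ which equals $r^{-2}$ near $K$, with $\eta-1\in C_c^\infty(D^*)$. Choose a real $\chi\in C_c^\infty(D^*)$ equal to $1$ on the support of $\eta-1$, and hence near $K$.

The real part of \eqref{eqA} with $g=\lambda A$ gives
\[
|\lambda A|_D\leq C\big(U|\nabla A|_K+\|F\|\big).
\]
Its real part with $g=\chi^2r^2A/\Gamma$ gives, by \eqref{skew},
\[
|\chi\nabla A|_D^2\leq C(1+|\lambda|^2)|A|_D^2+C\|F\|^2\leq C|\lambda A|_D^2+C\|F\|^2 .
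\]
For small $U$ these two inequalities imply the first estimate. For the second we distinguish two cases, with a large constant $\sigma_1$ to be chosen.

\emph{Case 1: $\sigma\geq\sigma_1$ and $|\lambda|\leq\sigma$.} Here $\re k\geq1/9$. Take the real part of \eqref{eqb} with $g=\eta b$. Using \eqref{skew} and $\re(\lambda^{-1}\Lambda(b,b))\geq0$, we find
\begin{equation}\label{c1}
[b]\leq C(1+U|\lambda|)\,|\chi b|_D+C|H|_K .
\end{equation}
With $g=\chi^2b$ in \eqref{eqb} we find
\[
\sigma|\lambda|\,|\chi b|_D^2\leq C\big([b]+|H|_K+\sigma U|\chi b|_D\big)[b],
\]
and therefore
\begin{equation}\label{c2}
|\chi b|_D\leq C\Big((\sigma|\lambda|)^{-1/2}+\frac{U}{|\lambda|}\Big)\big([b]+|H|_K\big).
\end{equation}
The product of the coefficients in \eqref{c1} and \eqref{c2} is at most
\[
C\big((\sigma_1\lambda_0)^{-1/2}+U/\lambda_0+U+U^2\big).
\]
We choose $\sigma_1$ large and $c_0$ small so that this is at most $1/2$. Then $[b]\leq C|H|_K$. The bound on $\cE$ follows, since \eqref{amp} always gives
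\begin{equation}\label{Ebound}
|\cE|_K\leq C\big([b]+|H|_K\big).
\end{equation}

\emph{Case 2: $\sigma<\sigma_1$ or $|\lambda|>\sigma$.} Here $1\leq\sigma\leq C|\lambda|$. Take $g=b$ in \eqref{far}, substitute \eqref{amp} for $\nabla b$, and take the real part. This gives
\[
|\cE|_D\leq2U|b|_K+|H|_K .
\]
The same substitution with $g=\chi^2b$ gives
\[
|\lambda|\,|\chi b|_D^2\leq C|\cE|_D\big((|\lambda|+\sigma)|\cE|_D+\sigma|\chi b|_D+|H|_K\big).
\]
Hence $|\chi b|_D\leq C(|\cE|_D+|H|_K)$. For small $U$ the second estimate follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
We have
\[
\|(E,B)\|_{L^2(K)}^2=|\nabla A|_K^2+|\lambda A|_K^2+|b|_K^2+|\cE|_K^2,\qquad
|H|_K\leq C\big(\|F\|+\sigma U|\nabla A|_K\big).
\]
Now apply Lemmas \ref{low} and \ref{high}, together with \eqref{Ebound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}{\rm(i)}]
Let $c_K\leq c_0$, and let $(E,B)$ be a mode with $\re\lambda\geq0$. By Lemma \ref{charge} it solves \eqref{forced} with $F=pu$. By \eqref{p} and \eqref{ap1},
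\[
\|F\|\leq CUG\,\|(E,B)\|_{L^2(K)}\leq CUG(1+\sigma U)\|F\| .
\]
If $c_K$ is small, then $F=0$, and $(E,B)=0$ on $K$ by \eqref{ap1}. So $(E,B)$ solves \eqref{forced} with $u=0$ and $F=0$. The energy identity
\[
\re\lambda\,\|(E,B)\|^2+\sigma\|E\|^2_{L^2(D)}=0
\]
gives $E=0$ in $D$. Hence $(\lambda^2-\Delta)B=0$ in $\R^3$, and $B=0$ by the Fourier transform. This is a contradiction.
\end{proof}

We turn to part (ii), and first construct $v$. Put $y=r^2/2$, so that $dx=dy\,dz\,d\phi$ and $L=-2y\partial_y^2-\partial_z^2$. Introduce polar coordinates
\[
y=y_0+s\cos\theta,\qquad z=z_0+s\sin\theta,
\]
with $y_0,z_0$ and $s_0>0$ chosen so that the solid torus $\{s\leq3s_0\}$ lies in $K$. As a vector field, $\partial_\theta=\nabla(s^2/2)\times\nabla\phi$. Let $\Sigma$ be the shell $\{s_0\leq s\leq2s_0\}$. Let $0<\nu_1<\nu_2<\cdots$ be the Dirichlet eigenvalues of
\[
\cL=\big(y_0+\tfrac12\big)\big(-\partial_s^2-s^{-1}\partial_s+s^{-2}\big)\quad\text{in }L^2((s_0,2s_0),s\,ds),
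\]
and put $M=\sqrt2\,(1+\nu_1)$.

Choose $a\in C_c^\infty((0,3s_0))$ with $0\leq a\leq1$, equal to $1$ exactly on $[s_0,2s_0]$, and taking each value in $(0,1)$ exactly twice. Choose a smooth real function $W$, supported in the solid torus, such that on $\Sigma$
\[
W=M\Big(\frac{s^2}{2}+\frac{1-s^2(y_0+2y_0^2+s^2)}{(1+4y_0)\,s}\cos\theta\Big).
\]
Define
\[
v=a(s)\,\partial_\theta+W\,\partial_\phi .
\]
This field is smooth and divergence-free. On $\Sigma$ we have
\begin{equation}\label{vprop}
\curl v\cdot\partial_\phi=L(s^2/2)=-(1+r^2),\qquad \frac1{2\pi}\int_0^{2\pi}r^2(1+r^2)\,W\,d\theta=M .
\end{equation}
The second identity follows from
\[
r^2(1+r^2)=2y_0+4y_0^2+(2+8y_0)s\cos\theta+4s^2\cos^2\theta .
\]

From now on constants may depend on $v$, and we set
\[
\eps=\sigma^{-1/3},\qquad u=\eps v,\qquad \lambda=-i\eps+\eps^3\xi,\qquad \re\xi>0 .
\]
Then
\begin{equation}\label{fast}
\sigma(\lambda+w\cdot\nabla)=\xi+\eps^{-2}(a\partial_\theta-i).
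\end{equation}

For small $\eps$, problem \eqref{forced} is solvable for every $F\in L^2(K)$. Indeed, for $0\leq t\leq1$ let $\Gamma_t$ be the Lorentz factor of $tu$, and let
\[
V^t(E,B)=\sigma(\Gamma_t-1)E+\sigma\Gamma_t\,tu\times B .
\]
For $F'\in L^2(K)$, the pair $\cG_\lambda F'$ solves \eqref{forced} for the flow $tu$ and the current $(I-V^t\cG_\lambda)F'$. By \eqref{ap1}, the operators $I-V^t\cG_\lambda$ on $L^2(K)$ are bounded below uniformly in $t$. They are invertible by the method of continuity. The solution $\cG_\lambda(I-V^1\cG_\lambda)^{-1}F$ is holomorphic in $\xi$.

For $p\in L^2(K)$ let $(E,B)$ be this solution with $F=pu$. Let $T_\eps(\xi)p$ be the right side of \eqref{p}. Then $T_\eps(\xi)$ is a holomorphic family of bounded operators on $L^2(K)$. We write $(q)_1=\frac1{2\pi}\int_0^{2\pi}qe^{-i\theta}d\theta$, regarded as a function on $(s_0,2s_0)$.

\begin{lemma}\label{conv}
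As $\eps\to0$, $T_\eps(\xi)$ converges in norm, locally uniformly in $\re\xi>0$, to the compact operator
\[
T_0(\xi)p=-iM\,\one_\Sigma\,(1+r^2)\,e^{i\theta}\,(\xi+\cL)^{-2}(r^2Wp)_1 .
\]
\end{lemma}

\begin{proof}
The operator $T_0(\xi)$ is compact and norm continuous in $\xi$. So it suffices to take sequences $\eps_n\to0$, $\xi_n\to\xi$ with $\re\xi>0$, and $p_n\rightharpoonup p$, and to show that $T_{\eps_n}(\xi_n)p_n\to T_0(\xi)p$ strongly along a subsequence. We drop the index from $\eps$. Write the corresponding solutions as
\[
A=\eps A_n,\qquad b=\eps^{-1}r^2\beta_n .
\]
We have $\|F\|\leq C\eps$ and $1+\sigma U\leq C\eps^{-2}$. By \eqref{ap2}, $A_n$ and $\beta_n$ are bounded in $H^1_{\rm loc}(D^*)$. Along a subsequence they converge weakly there, and strongly in $L^2_{\rm loc}$, to some $A_0$ and $\beta_0$.

Let $\varphi\in H^1$ have compact support in $D^*$. Take $g=r^2\varphi/\Gamma$ in \eqref{eqA} and $g=\varphi$ in \eqref{eqb}. Note that $\lambda\to0$, that $\Gamma\to1$ in $C^1$, that $k\to1$ uniformly, and that $\eps H=\Gamma W\,\partial_\phi\times\nabla A_n+O(\eps^2)$ in $L^2$. Using \eqref{fast} we obtain
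\begin{align}
&\int\nabla A_n\cdot\nabla(r^2\bar\varphi)\,dm+\int\big(\xi_n+\eps^{-2}(a\partial_\theta-i)\big)A_n\,\bar\varphi\,dx=\int r^2Wp_n\bar\varphi\,dx+o(1),\label{limA}\\
&\int\nabla(r^2\beta_n)\cdot\nabla\bar\varphi\,dm+\int\big(\xi_n+\eps^{-2}(a\partial_\theta-i)\big)\beta_n\,\bar\varphi\,dx=\int\{A_n,W\}\bar\varphi\,dx+o(1),\label{limb}
\end{align}
where
\[
\{A,W\}=(\nabla A\times\nabla\phi)\cdot\nabla W=s^{-1}(\partial_sA\,\partial_\theta W-\partial_\theta A\,\partial_sW).
\]

Multiplying by $\eps^2$ shows that $A_0$ and $\beta_0$ are annihilated by $a\partial_\theta-i$. In particular they vanish outside the solid torus. Inside it, their Fourier coefficients of index $j$ in $\theta$ vanish almost everywhere off the set $\{ja(s)=1\}$. This set is null unless $j=1$. Therefore
\[
A_0=f(s)e^{i\theta},\qquad \beta_0=h(s)e^{i\theta},\qquad f,h\in H_0^1((s_0,2s_0)).
\]

Now take $\varphi=\varphi_1(s)e^{i\theta}$ with $\varphi_1\in H^1_0((s_0,2s_0))$. The terms with $\eps^{-2}$ vanish by skew-symmetry, and we can pass to the limit. The first term of \eqref{limA} becomes
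\[
\int\big(2y\,\partial_yA_0\,\partial_y\bar\varphi+\partial_zA_0\,\partial_z\bar\varphi+2\,\partial_yA_0\,\bar\varphi\big)\,dx .
\]
Under $\theta\mapsto\theta+\pi$ the functions $A_0$, $\varphi$ and $y-y_0$ are odd, while the $y$ and $z$ derivatives of $A_0$ and $\varphi$ are even. So the last term integrates to zero, and $y$ may be replaced by $y_0$. Rotation by $\pi/2$ shows that $\partial_yA_0\,\partial_y\bar\varphi$ and $\partial_zA_0\,\partial_z\bar\varphi$ have the same integral. The expression therefore equals
\[
4\pi^2\big(y_0+\tfrac12\big)\int_{s_0}^{2s_0}\big(f'\bar\varphi_1'+s^{-2}f\bar\varphi_1\big)\,s\,ds,
\]
which is $4\pi^2$ times the form of $\cL$. The first term of \eqref{limb} is treated in the same way.

The part of $W$ proportional to $\cos\theta$ contributes to $\{A_0,W\}$ only the Fourier indices $0$ and $2$. Hence $(\{A_0,W\})_1=-iMf$, and we arrive at
\begin{equation}\label{parker}
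(\xi+\cL)f=(r^2Wp)_1,\qquad (\xi+\cL)h=-iMf .
\end{equation}

It remains to pass to the limit in \eqref{p}. By \eqref{vprop},
\[
\omega\cdot B=\beta_n\,\curl v\cdot\partial_\phi+O(\eps^2)\longrightarrow-(1+r^2)\beta_0\quad\text{in }L^2(K).
\]
By \eqref{ap1}, $\|(E,B)\|_{L^2(K)}\leq C\eps^{-1}$. Since $\nabla\Gamma=O(\eps^2)$, the term $\nabla\Gamma\cdot(E+u\times B)$ tends to zero. Finally $R\to I$ strongly, because $\|R\|\leq2$ and, for $q\in C_c^\infty$,
\[
Rq-q=R\big(1-\Gamma^{-1}-\sigma^{-1}(\lambda+u\cdot\nabla)\big)q\to0 .
\]
Thus $T_{\eps}(\xi_n)p_n\to(1+r^2)\beta_0$, which equals $T_0(\xi)p$ by \eqref{parker}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}{\rm(ii)}]
A fixed point of $T_0(\xi)$ has the form $p=\one_\Sigma(1+r^2)h(s)e^{i\theta}$. For such $p$ we have $(r^2Wp)_1=Mh$ by \eqref{vprop}. So $I-T_0(\xi)$ fails to be invertible exactly when
\[
(\xi+\nu_j)^2=-iM^2\quad\text{for some }j .
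\]
These points are isolated. By the choice of $M$, one of them is
\[
\xi_*=1-i(1+\nu_1).
\]

Let $\mathcal D\subset\{\re\xi>0\}$ be a closed disc centered at $\xi_*$ which contains no other such point. By Lemma \ref{conv}, for small $\eps$ the inverses $(I-T_\eps(\xi))^{-1}$ exist on $\partial\mathcal D$ and are uniformly bounded there. Suppose that they existed on all of $\mathcal D$ for a sequence $\eps\to0$. By the maximum principle they would be uniformly bounded at $\xi_*$. Then $I-T_0(\xi_*)$ would be injective, which is false.

Since $\mathcal D$ can be taken arbitrarily small, there are points $\xi_\eps\to\xi_*$ at which $I-T_\eps(\xi_\eps)$ is not invertible. This operator differs from the identity by the sum of a compact operator and one of small norm. So it is Fredholm of index zero, and it annihilates some $p\neq0$.

Let $(E,B)$ be the corresponding solution of \eqref{forced}. If $B=0$, then $(\lambda+\sigma\Gamma)E=-pu$ in $D$, and \eqref{p} gives $\|p\|\leq C\eps^6\|p\|$, which is impossible. Hence $B\neq0$. By Lemma \ref{charge}, $(E,B)$ is a mode with exponent
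\[
\lambda=-i\sigma^{-1/3}+\sigma^{-1}\big(\xi_*+o(1)\big).
\]
This proves (ii).

The last assertion of the theorem follows from (i) and (ii). Indeed, if $\|u\|_{C^1}\leq\delta\sigma^{-1/3}$ and $\sigma\geq1$, the left side of \eqref{small} is at most $\delta^2+\delta^3$.
\end{proof}

\end{document}
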